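# Exact holon theory of the under-screened Kondo model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the Schwinger boson path integral of the spin $S$, SU($N$) Kondo model exactly, at every $N$, temperature and field, without the Bethe ansatz. The large $N$ free energy of Coleman and Pépin becomes exact once the holon propagator is dressed by one self-energy term. The equation for this propagator is a contraction with ratio $1/[\pi(2S-1)]$. We also obtain the electron t-matrix. At the lowest Matsubara frequency it is a ratio of two partition functions, and at each higher one it follows from a product of matrices of fixed finite size.

---

A magnetic moment too large for its conduction sea to screen is one of the simplest systems in which Landau's theory fails. Coleman and Pépin [1] studied it with Schwinger bosons at large $N$. Gaussian fluctuations of a spinless fermion, the holon, gave them a specific heat $C_V/T\sim1/[T\ln^4(T_K/T)]$ and a Fermi liquid whose scale is set by the field. They suggested that the state at $T>B$ consists of separate spinons and holons, but left its precise nature open.

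Much is known by other methods. The Bethe ansatz gives the thermodynamics through infinitely many coupled integral equations [2,3], which can be reduced to a finite set for SU(2) [4]. Descriptions by ordinary differential equations have been proposed on the basis of functional relations and perturbative checks [5,6]. The t-matrix, whose slow approach to unitarity defines a singular Fermi liquid, has been studied numerically [7], at large $N$ [8] and at large spin [9]. We know of no exact result for it at finite temperature.

In this paper we show that the spinon–holon description is exact. Let $m=2S\ge2$, let $h_1,\dots,h_N$ be arbitrary fields, and let $\psi$ and $f$ be the digamma and Fermi functions. The inverse holon propagator of Ref. [1] is proportional to

$$U(\omega)=\sum_{\alpha}\psi\Big(\frac12+\frac{\omega-h_\alpha}{2\pi iT}\Big)-N\ln\frac{T_K}{2\pi iT}+i\pi m. \tag{1}$$

Its exact replacement $u$ obeys, for ${\rm Im}\,\omega\ge0$,

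$$u(\omega)=U(\omega)+\int d\epsilon\,f'(\epsilon)\ln u(\omega+\epsilon+i\pi T). \tag{2}$$

Up to the choice of the zero of energy, the impurity partition function is

$$Z=\sum_\alpha\frac{e^{\beta mh_\alpha}\,|F(h_\alpha)|^2}{\prod_{\sigma\ne\alpha}\big(1-e^{-\beta(h_\alpha-h_\sigma)}\big)}, \tag{3}$$

$$T\ln|F(\lambda)|^2=\int\frac{d\omega}{\pi}\big[f(\lambda-\omega)\arg u(\omega)-\Theta(\omega)\arg u_0(\omega)\big]. \tag{4}$$

Here $\Theta$ is the step function and $u_0$ is $u$ at $T=h=0$. The one-electron scattering amplitude $\mathcal S_\alpha=1-2\pi i\rho\,t_\alpha$, where $\rho$ is the density of states, satisfies

$$\mathcal S_\alpha(i\pi T)=\frac{Z(h_\alpha+2\pi iT)}{Z(h_\alpha)}, \tag{5}$$

with the other fields held fixed. Equation (24) extends this to every Matsubara frequency.

We begin by giving the holon $\phi$ an energy $\Delta$, as in the Schwinger boson description of a spin 1 quantum dot [10]:

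$$H=H_{\rm band}+\Delta\phi^\dagger\phi+V\sum_\alpha(b^\dagger_\alpha c_\alpha\phi+{\rm H.c.})-\sum_\alpha h_\alpha b^\dagger_\alpha b_\alpha. \tag{6}$$

The operator $c_\alpha$ removes an electron at the impurity, and the constraint is $n_b+n_\phi=m$. The band is flat, and its width $D$ tends to infinity. Eliminating the holon at large $\Delta$ gives the Coqblin–Schrieffer model of Ref. [1] with $J/N=V^2/\Delta$.

Write $\Gamma=\pi\rho V^2$. We derive Eqs. (2)–(5) for every $\Gamma$, with a term $\pi\omega/\Gamma$ added to $U$. This term disappears in the Kondo limit, $\Gamma\to\infty$ at fixed $T_K$.

The constraint is imposed by a multiplier $\lambda$, integrated with weight $e^{\beta\lambda m}$ over one imaginary period. At each order in $V$ the integrand has poles only at $\lambda=h_\alpha$ modulo $2\pi iT$, so the path can be closed into a loop around the $h_\alpha$. Define

$$z=\frac{\lambda}{2\pi iT},\qquad y_\alpha=\frac{h_\alpha}{2\pi iT},\qquad a(z)=\frac{\pi}{\Gamma}(2\pi iTz+\Delta),\qquad \mu=m+\frac N2.$$

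We label boson frequencies by integers $l$ and holon frequencies $\omega_p=2\pi Tp$ by half-integers $p$. Integrating out the electrons, whose local propagator is $-i\pi\rho\,{\rm sgn}\,\omega$, and rescaling the fields gives the action

$$\mathcal A=\sum(z-y_\alpha-l)\,\bar b_{l\alpha}b_{l\alpha}+\sum a(z-p)\,\bar\phi_p\phi_p+\sum v\;\bar b_{l\alpha}b_{l'\alpha}\bar\phi_{p'}\phi_p. \tag{7}$$

The vertex is $v=\frac12{\rm sgn}\,k$, where $k=l-p=l'-p'$ is the electron frequency. We call $q=l-l'=p-p'$ the frequency transfer.

The main step is to add zero to this action. For any odd periodic kernel $K$, consider $\iint K(\tau-\tau')\,n_b(\tau)\,n_\phi(\tau')$. Every history has $n_b+n_\phi$ constant. The constant drops out because $\int K=0$, and the $n_\phi n_\phi$ term vanishes because $K$ is odd. We may therefore add this interaction with Fourier coefficients proportional to ${\rm sgn}\,q$, which gives

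$$v=\tfrac12({\rm sgn}\,k+{\rm sgn}\,q). \tag{8}$$

The new vertex vanishes whenever $kq<0$. Now compare the squares of its outgoing and incoming frequencies:

$$l^2+p'^2-l'^2-p^2=2kq. \tag{9}$$

In a closed diagram each line leaves one vertex and enters one, so the sum of (9) over all vertices is zero. No term is negative, and $k$ is never zero. Hence *every vertex has $q=0$*, and only forward scattering contributes to $Z$. A related triangularity underlies Sutherland's solution of the inverse-square gas [11].

This argument needs exact sign functions, so we must check the cutoff. The propagators decay as $1/\omega$ and the vertex is bounded. A connected graph or subgraph with $j$ vertices therefore has degree of divergence $1-j$, and only tadpoles diverge. Their divergences are real constants that shift $\Delta$ and $\lambda$, that is, $T_K$ and the zero of energy.

After subtraction the tadpoles grow only logarithmically, and all graphs with $j\ge2$ converge absolutely [12]. By dominated convergence their limits do not depend on the cutoff scheme. The one-vertex vacuum graph has a leading term that is odd under reversal of all frequencies, so symmetric cutoffs agree on it too. We may thus keep (8) and restrict $|l|,|p|\le\Lambda$, with $\Lambda=D/2\pi T$ an integer.

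The forward-scattering problem can be integrated directly. Set $I_p=\bar\phi_p\phi_p$ and $\zeta_x=z+\frac12\sum_p{\rm sgn}(x-p)I_p$. Since $\sum_{p,r}{\rm sgn}(p-r)I_pI_r=0$, the action becomes

$$\mathcal A=\sum(\zeta_l-y_\alpha-l)\,\bar b_{l\alpha}b_{l\alpha}+\sum a(\zeta_p-p)\,I_p. \tag{10}$$

Each holon rigidly displaces the frequencies on either side of it, much as the action variables of the Benjamin–Ono equation displace its Lax eigenvalues [13].

Symmetric frequency products turn the free determinants into $2\sinh$ and $2\cosh$ factors. The weight left over is $e^{2\pi i(\mu-1/2)z}e^{-\beta\sum h_\alpha/2}$. We take $\zeta_0$ as the integration variable and rename it $z$; this nilpotent shift does not change the contour integral. Positive and negative frequencies now decouple. For $x<0$ we have $\zeta_x=z-\sum_{x<p<0}I_p$, and the weight adds $i\pi(\mu-\frac12)$ to $a$.

Because $I_p^2=0$, integrating one holon mode turns $e^{-aI_p}\Phi(z-I_p)$ into $(a+\partial_z)\Phi(z)$, where $\Phi$ contains all lower frequencies. Commuting the boson factors $(z-y_\alpha-l)^{-1}$ through these derivatives produces digamma functions. The result is

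$$\begin{aligned}
Z&=e^{-\beta\sum h_\alpha/2}\oint dz\,\frac{e^{2\pi i(\mu-1/2)z}\,F_\Lambda(\lambda)\bar F_\Lambda(\lambda)}{\prod_\alpha2i\sin\pi(z-y_\alpha)},\\
F_\Lambda(\lambda)&=\mathcal N\prod_{0<p<\Lambda}\big[U(\lambda+i\omega_p)-\ln u_D+\partial_z\big]\cdot1.
\end{aligned} \tag{11}$$

Here $p$ increases to the right, $\bar F_\Lambda(\lambda)=F_\Lambda(\lambda^*)^*$, and

$$u_D=\frac{i\pi D}{\Gamma},\qquad \mathcal N=\sqrt2\prod_{0<p<\Lambda}\frac{\Gamma}{i\pi\omega_p},\qquad T_K=D\Big(\frac{\Gamma}{\pi D}\Big)^{1/N}e^{-\pi\Delta/N\Gamma}.$$

To remove the cutoff, take the solution $u$ of (2), constructed below, and define

$$\ln F(\lambda)=\lim_{\Lambda\to\infty}\Big[\sum_{0<p<\Lambda}\ln u(\lambda+i\omega_p)-\int_0^{\lambda+iD}\frac{d\omega}{2\pi iT}\ln u_0(\omega)\Big]. \tag{12}$$

Then $F(\lambda)/F(\lambda+2\pi iT)=u(\lambda+i\pi T)$. Converting the sum into an integral against the Fermi function gives Eq. (4), and also $\partial_z\ln F=\int d\epsilon\,f'(\epsilon)\ln u(\lambda+\epsilon)$. Equation (2) is therefore the linear recursion

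$$F(\lambda)=\big[U(\lambda+i\pi T)+\partial_z\big]F(\lambda+2\pi iT). \tag{13}$$

We iterate it $\Lambda$ times and use $F(\lambda+iD)=F(iD)\,u_D^{-z}[1+O(\ln D/D)]$. Comparison with (11) gives $F_\Lambda=\mathcal N u_D^{z}F(\lambda)/F(iD)$. At each order in $V$ the error is at most a power of $\ln D$ divided by $D$.

By (12) and Stirling's formula, $|\mathcal N/F(iD)|^2$ approaches $e^{-\beta E_0}$ with $E_0$ independent of $T$ and $h$. The factor $u_D^z$ and its conjugate combine into $e^{i\pi z}$. Dropping $E_0$, we obtain

$$Z=\oint\frac{\beta\,d\lambda}{2\pi i}\,\frac{e^{\beta\lambda m}F(\lambda)\bar F(\lambda)}{\prod_\alpha\big(1-e^{-\beta(\lambda-h_\alpha)}\big)}. \tag{14}$$

Its residues give (3), and the contour form also covers degenerate fields. The approximation of Ref. [1] amounts to setting $u=U$ and taking $\lambda$ at its saddle point.

It remains to solve (2), and here under-screening helps. Since $|{\rm Im}\,\psi(x)|<\pi/2$ for ${\rm Re}\,x\ge\frac12$, we have ${\rm Im}\,U>\pi m$ in the upper half plane. Consider the analytic functions there with ${\rm Im}\,u\ge\pi(m-1)$ and $\ln(u/U)$ bounded. They form a complete space under the metric $d(u_1,u_2)=\sup|\ln u_1-\ln u_2|$.

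Let $\mathcal Tu$ be the right side of (2). As $-f'$ is a probability density and $0<\arg u<\pi$, we have ${\rm Im}\,\mathcal Tu>\pi(m-1)$. As $U'$ is bounded, $\mathcal Tu-U+\ln U$ is bounded. Hence $\mathcal T$ preserves the space. On the convex region ${\rm Im}\,u\ge\pi(m-1)$ the derivative of the logarithm has modulus at most $1/[\pi(m-1)]$, so

$$d(\mathcal Tu_1,\mathcal Tu_2)\le\frac{d(u_1,u_2)}{\pi(2S-1)}. \tag{15}$$

The solution exists and is unique in this space. Iteration from the large $N$ propagator converges to it geometrically, with the same bound on the ratio for all $N$, $T$ and $h$.

From now on we take the Kondo limit. Writing $F\prod_\alpha\Gamma(1+z-y_\alpha)$ as a Laplace transform in $z$, where $\Gamma(\cdot)$ is Euler's function, turns (13) into an $N$th order differential equation with potential $(t+{\rm const})e^t$. This is the equation proposed in Ref. [5], which here follows from the Hamiltonian.

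We first examine temperatures far from $T_K$, at fixed $h/T$ and with $\sum h_\alpha=0$. Define a complex coupling $X$ and a small real coupling $g$ by

$$X+\ln X=N\ln\frac{2\pi T}{T_K}+i\pi\mu,\qquad \frac1g-\ln|g|=N\ln\frac{2\pi T}{T_K}.$$

For $\omega\sim T$, iteration of (2) expands $u-X$ in powers of $1/X$, starting with the digamma sum in (1). For $|\omega|\gg T$, one finds $\ln(u/u_0)=i\pi T\partial_\omega\ln(1+1/u_0)+O(T^2/\omega^2)$. The derivative sums to a boundary term at the lower end, so the scale $T_K$ adds no further logarithmic terms. We obtain the asymptotic series

$$\begin{aligned}
\ln F&=-z\ln X+\sum_{j\ge1}A_j(z)X^{-j},\\
A_1&=A-\sum_\alpha(z-y_\alpha)\big[\psi(1+z-y_\alpha)-1\big].
\end{aligned} \tag{16}$$

The $A_j$ are independent of $m$, and $A$ is a real constant. The expression for $A_1$ solves $A_1(z)-A_1(z+1)=\sum_\alpha\psi(1+z-y_\alpha)$.

For $T\ll T_K$, $X$ lies near the negative real axis. Writing $\ln X=i\pi+\ln(-X)$ replaces $\mu$ by $\mu-1$, both in the definition of $X$ and in (14). Thus, *to all orders in $g$, the low temperature series is the high temperature series with $S\to S-\frac12$ and $g<0$.* This is the ferromagnetic residual coupling of Nozières and Blandin [14].

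The leading terms of the high temperature series are easily extracted. Our diagrammatic argument did not use $m\ge2$, so the series must give $Z=1$ at $m=0$ and $Z=0$ for $-N<m<0$. Through order $g^2$ we have ${\rm Im}\,X=\pi\mu/(1+g)$ and $1/X=g-i\pi\mu g^2$. The term $\alpha$ in (3) then depends on $m$ only through $e^{\beta\mu h^*_\alpha}$, where

$$h^*_\alpha=\frac{h_\alpha}{1+g}+g^2\sum_\sigma(h_\alpha-h_\sigma)\big[{\rm Re}\,\psi(1+y_\alpha-y_\sigma)-1\big]. \tag{17}$$

The $N$ conditions at $m\le0$ fix the $N$ prefactors. To this order, $Z$ is the partition function of a free moment in the field $h^*$.

In zero field, let $d_m$ be the degeneracy of the free moment. At each order in $g$, $Z$ is a polynomial in $\mu$ with the parity of $d_m$, and it vanishes at the zeros of $d_m$. Through $g^3$ the ratio $Z/d_m$ is at most quadratic, so it has the form $1+{\rm const}\times(\mu^2-N^2/4)$. The constant can be read off at large $\mu$, where (14) is dominated by $z\sim1/\mu$:

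$$\frac{Z}{d_m}\simeq\Big(\frac{{\rm Im}\,X}{\pi\mu}\Big)^{N-1}e^{2A\,{\rm Re}\,(1/X)}. \tag{18}$$

The absence of an order $g$ term requires $A=(N-1)/2$. The $\mu^2g^3$ terms in ${\rm Im}\,X/\pi\mu$ and ${\rm Re}\,(1/X)$ have coefficients $\pi^2/3$ and $-\pi^2$. Hence $\ln(Z/d_m)=-\frac23\pi^2(N-1)m(m+N)g^3+O(g^4)$, and at low temperature

$$\frac{C_V}{T}\simeq\frac{2\pi^2(N-1)(2S-1)(2S-1+N)}{N^3\,T\ln^4(T_K/T)}. \tag{19}$$

These limits provide two checks at $N=2$. Equation (19) gives the Bethe ansatz amplitude $\pi^2(S^2-\frac14)$ [2]. Equation (18) gives $Z\simeq2S+1-\vartheta/\pi+\sin(2\vartheta)/2\pi$ with $\vartheta=\arg X$, which is the full large spin crossover of Ref. [9]. At large $N$, with $\tilde S=2S/N$, the amplitude is $2\pi^2\tilde S(\tilde S+1)$, one third of the value in Ref. [1].

We turn to the field-polarized state. At $T=0$, Eq. (2) becomes

$$u+\ln u=\sum_\alpha\ln\frac{\omega-h_\alpha}{T_K}+i\pi m,$$

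so $u$ is a branch of the Lambert function. If $h_1$ is the unique largest field, its term dominates (3), and the energy is $-mh_1-\int_{h_1}^\infty\arg u\,d\omega/\pi$ plus a constant. Differentiating, with $\arg u(h_1)=\pi$, gives the boson occupations in arbitrary fields:

$$n_\alpha=(2S-1)\delta_{\alpha1}-\frac1\pi{\rm Im}\int_{h_1}^\infty\frac{d\omega}{(\omega-h_\alpha)(1+u)}. \tag{20}$$

Following Ref. [1], take $h_1=B$ and the other fields zero, and define

$$P_1=-\frac1\pi{\rm Im}\int_B^\infty\frac{d\omega}{\omega^2(1+u)},\qquad P_2=-\frac1\pi{\rm Im}\int_B^\infty\frac{u\,d\omega}{\omega^2(1+u)^3}.$$

The susceptibilities $\chi_{\alpha\sigma}=\partial n_\alpha/\partial h_\sigma$ equal $P_1\delta_{\alpha\sigma}+P_2$ for $\alpha,\sigma\ne1$. The others follow from $\sum_\alpha n_\alpha=m$. The Ward identity of a local Fermi liquid, $\gamma=\frac{\pi^2}{3}\sum_\alpha\chi_{\alpha\alpha}$ [15], then gives the linear specific heat and the Wilson ratio $R$ at every field:

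$$\gamma=\frac{\pi^2}{3}(N-1)(2P_1+NP_2),\qquad R=\frac{N^2}{N-1}\,\frac{P_1+(N-1)P_2}{2P_1+NP_2}. \tag{21}$$

Here $R$ is normalized to one for free electrons.

For $B\ll T_K$ we have $P_1\simeq(2S-1)/[N^2B\ln^2(T_K/B)]$ and $P_2/P_1\to0$. This confirms the Fermi temperature $B\ln^2(T_K/B)$ of Ref. [1] at all $N$. However, the minority spin channels supply half of $\gamma$, which doubles its large $N$ value. Likewise $R\to N^2/[2(N-1)]$, which agrees with the proposed ratio $N/(N-1)$ only for $N=2$.

Finally we calculate the scattering. Each electron mode is a single Grassmann pair, so $Z$ is of first degree in its propagator $\mathcal G_\alpha(i\omega_k)$, and $\partial\ln Z/\partial\mathcal G_\alpha(i\omega_k)=-t_\alpha(i\omega_k)$. Reversing this one propagator from $-i\pi\rho$ to $+i\pi\rho$, for $k>0$, therefore multiplies $Z$ by exactly $\mathcal S_\alpha(i\omega_k)$.

For $k=\frac12$ the reversal changes ${\rm sgn}\,k$ into ${\rm sgn}(k-1)$. Relabelling the frequencies of boson $\alpha$ by one unit undoes it and shifts $y_\alpha$ to $y_\alpha+1$. This proves Eq. (5). Its numerator is the analytic continuation of (3), with $|F|^2$ read as $F\bar F$ and continued by (13).

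As $T\to0$ in a field, (5) becomes the Friedel rule $\mathcal S_\alpha=e^{2\pi in_\alpha}$. At conformal fixed points, Affleck and Ludwig expressed this amplitude as a related ratio [16]. Partition functions at complex bias have also been used to study transport currents [17].

In zero field we evaluate (5) using (17) with $y_1-y_\sigma\to1$, reading ${\rm Re}\,\psi(1+y)$ as $\frac12[\psi(1+y)+\psi(1-y)]$. The uniform part of the shift gives the phase $e^{2\pi i/N}$. Let $\kappa=(m-1)(m-1+N)/[N(N+1)]$ be the Curie constant of the residual moment. The first term of (17) contributes $-2\pi^2g^2\kappa(1-1/N)$, and the digamma pole contributes $-2\pi^2g^2\kappa(N-1)$. Thus

$$\mathcal S(i\pi T)\simeq e^{2\pi i/N}\Big[1-\frac{2\pi^2(N-1)(2S-1)(2S-1+N)}{N^4\ln^2(T_K/T)}\Big]. \tag{22}$$

This is the logarithmic approach to unitarity of a singular Fermi liquid [7]. Equation (5) follows it through the whole crossover in temperature and field.

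For higher frequencies we return to (7) at finite $\Gamma$ and $\Lambda$. Reversing one sign affects neither the added zero nor the power counting. Write the electron sign function as $1-2\nu_\alpha(k)$, where $\nu=1$ for $k<0$ and for the reversed mode, and $\nu=0$ otherwise. The shift $z\to z-\frac12\sum_pI_p$ turns the vertex into $\Theta(q>0)-\nu_\alpha(k)$. It also turns $a(z-p)$ into $a(z-p-\sum_{r>p}I_r)+i\pi(\mu-\frac12)$.

We decouple the two parts of the vertex separately. The term $\nu$ is the Wick contraction of canonical fermions $d_{k\alpha}$ in the state with occupations $\nu_\alpha(k)$. For the other term we introduce variables $x_q$, with $x_0=z$. For $q>0$ we apply the identity $e^{-\xi\xi'}=\int dx\,e^{-x\xi}e^{-\xi'\partial_x}\delta(x)$ to the boson and holon densities $\xi,\xi'$. For $q<0$ the same exponentials act on $1$ and are evaluated at $x=0$, which gives unity.

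The boson propagator is now $G^\alpha$, with $(G^\alpha)^{-1}_{ll'}=x_{l-l'}-(y_\alpha+l)\delta_{ll'}$. Its determinant is unchanged, because it is triangular once $x_{q<0}=0$. With Grassmann generators $\eta_r$, the holon determinant is the coefficient of $\prod_r\eta_r$ in the normal-ordered product of

$$\begin{aligned}
\nabla_p={}&\big[a(z-p)+i\pi(\mu-\tfrac12)\big]\eta_p+\sum_r\eta_r\frac{\partial}{\partial x_{p-r}}\\
&-\sum_{\alpha,r,l,l'}\eta_r\,d^\dagger_{l-r,\alpha}G^\alpha_{ll'}d_{l'-p,\alpha}.
\end{aligned} \tag{23}$$

The normal ordering can be dropped. Moving a $d$ in $\nabla_p$ through a $d^\dagger$ in a later factor joins two propagators into

$$\sum_{l'}G_{ll'}G_{l'-q,l''}=-\frac{\partial G_{ll''}}{\partial x_q},\qquad q=p-r,$$

where $\eta_r$ belongs to the later factor. After the two $\eta$'s are interchanged, this cancels the action of $\eta_r\partial/\partial x_{p-r}$ on that factor. The cancellation is a Capelli identity, of the kind known from Gaudin models [18]. The only remaining contractions are those of $\partial_z$ with $a$, and these supply the required shifts $\sum_{r>p}I_r$. Therefore

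$$\mathcal S_\alpha(i\omega_k)=\lim_{\Lambda\to\infty}\frac{\oint dz\,W\,\langle\nabla_{\Lambda-1/2}\cdots\nabla_{1/2-\Lambda}\rangle_{\alpha k}}{\oint dz\,W\,\langle\nabla_{\Lambda-1/2}\cdots\nabla_{1/2-\Lambda}\rangle_{0}}, \tag{24}$$

where $W=e^{2\pi i(\mu-1/2)z}/\prod_\sigma\sin\pi(z-y_\sigma)$. The brackets denote the operations just described, with and without the reversed mode.

Equation (24) is a finite-dimensional problem. Assign weights $r$, $k$ and $-q$ to $\eta_r$, $d_k^\dagger$ and $x_q$. Then $\nabla_p$ has weight $p$ and conserves the number of each kind of $d$ fermion. After any number of factors, the weight added equals the least weight that this many $\eta$'s can carry. The total weight in excess of the minimum thus keeps its initial value, $j=k-\frac12$.

This excess is shared among $N+3$ towers: the $N$ fermion species, the $\eta$'s, the powers of $x_{q<0}$, and the derivatives of $\delta(x_{q>0})$. Each tower has non-negative excess, with states counted by partitions. So each $\nabla_p$ acts as a matrix, of first order in $\partial_z$, whose size is at most the coefficient of $t^j$ in $\prod_{n\ge1}(1-t^n)^{-N-3}$. This bound is independent of $\Lambda$, $S$ and $T$. It equals one at $\omega=\pi T$, where (24) reduces to (5), and $N+3$ at $3\pi T$.

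Our results have limits. The derivation is an identity between all coefficients of the expansion in $V$, which Eqs. (2)–(4) then sum; we have not constructed the wide-band Hamiltonian independently of that expansion. Equation (21) uses the quoted Ward identity. For $k>\frac12$, the limit in (24) is established order by order, and we have no analogue of the bound (15). We have not continued (24) to real frequencies, or related its matrices to the excited-state differential equations proposed in Ref. [6].

In conclusion, the spinons and holons of the under-screened Kondo model can be made to interact only by forward scattering. The large $N$ theory then needs just one self-energy term to become exact. A single convergent equation describes the free moment, the singular Fermi liquid and the field-tuned Fermi liquid at every $N$ and $S\ge1$, and the same construction gives the electron t-matrix at finite temperature.

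---

[1] P. Coleman and C. Pépin, arXiv:cond-mat/0302001.

[2] N. Andrei, K. Furuya and J. H. Lowenstein, Rev. Mod. Phys. **55**, 331 (1983); A. M. Tsvelick and P. B. Wiegmann, Adv. Phys. **32**, 453 (1983).

[3] P. Zinn-Justin and N. Andrei, arXiv:cond-mat/9801158.

[4] M. Bortz and A. Klümper, arXiv:cond-mat/0409755.

[5] V. V. Bazhanov, S. L. Lukyanov and A. M. Tsvelik, arXiv:cond-mat/0305237. This work treats antisymmetric, fully screened moments.

[6] D. Gaiotto, J. H. Lee and J. Wu, arXiv:2003.06694; D. Gaiotto, J. H. Lee, B. Vicedo and J. Wu, arXiv:2010.07325.

[7] P. Mehta *et al.*, arXiv:cond-mat/0404122; W. Koller, A. C. Hewson and D. Meyer, arXiv:cond-mat/0410127.

[8] P. Coleman and I. Paul, arXiv:cond-mat/0404001; S. Florens, arXiv:cond-mat/0404197.

[9] A. Krishnan and M. A. Metlitski, arXiv:2408.12650.

[10] A. Posazhennikova and P. Coleman, arXiv:cond-mat/0410001.

[11] B. Sutherland, Phys. Rev. A **5**, 1372 (1972).

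[12] S. Weinberg, Phys. Rev. **118**, 838 (1960). A graph converges absolutely if it and all its subgraphs have negative degree of divergence.

[13] P. Gérard and T. Kappeler, Commun. Pure Appl. Math. **74**, 1685 (2021).

[14] P. Nozières and A. Blandin, J. Phys. (Paris) **41**, 193 (1980).

[15] K. Yamada, Prog. Theor. Phys. **53**, 970 (1975); A. Yoshimori, Prog. Theor. Phys. **55**, 67 (1976).

[16] I. Affleck and A. W. W. Ludwig, Phys. Rev. B **48**, 7297 (1993).

[17] P. Fendley, F. Lesage and H. Saleur, arXiv:cond-mat/9510055; S. Skorik, arXiv:cond-mat/9707307.

[18] D. Talalaev, arXiv:hep-th/0404153; E. Mukhin, V. Tarasov and A. Varchenko, arXiv:math/0610799.
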